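\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Class groups of Dedekind rings of algebraic integers]{The inverse class group problem \\ for Dedekind rings of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

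\keywords{Class groups, capitulation, Dedekind domains, infinite algebraic extensions}
\subjclass[2020]{11R29, 11R37, 13F05}

\begin{abstract}
Let $A$ be a countable torsion abelian group. We construct an algebraic extension $F/\Q$ whose full ring of integers is a Dedekind domain with class group $A$. No other groups occur, so this determines the class groups of all Noetherian rings of integers of algebraic extensions of $\Q$. We can also prescribe, under a mild condition, which classes contain prime ideals. The fields $F$ have infinite degree, and the corresponding problem for number fields remains open. The main step is a theorem about number fields, which makes a given ideal class capitulate while a given quotient of the class group survives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its history}

The nonzero fractional ideals of a Dedekind domain form a group. Its quotient by the principal ideals is the \emph{class group}, which vanishes precisely when the domain has unique factorization. The basic examples are the rings of integers $\cO_K$ of number fields $K$, and for these the class group $\Cl(K)$ is finite. The \emph{inverse class group problem} asks which groups arise as class groups of rings of integers. For number fields, one expects every finite abelian group to occur.

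For abstract Dedekind domains there is a complete answer: Claborn \cite{Claborn} proved that every abelian group is a class group. Other constructions were given by Leedham-Green \cite{LG} and Clark \cite{Clark}, and Gilmer, Heinzer and Smith \cite{GHS} studied how the prime ideals can be distributed among the classes. The domains in these works are built from polynomial rings or function fields. They do not consist of algebraic integers.

For rings of integers, the available results concern one prime at a time. Yahagi \cite{Yahagi} showed that every finite abelian $p$-group is the $p$-part of the class group of a number field. Ozaki \cite{Ozaki} showed that every finite $p$-group is the Galois group of the maximal unramified $p$-extension of a number field; see also Hajir--Maire--Ramakrishna \cite{HMR}. By allowing fields of infinite degree, Ozaki obtained all countably generated pro-$p$ groups. These theorems give no information at primes other than $p$. Perret \cite{Perret} realized every finite abelian group exactly, but as the class group of a ring of $S$-integers.

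The class groups of certain particular fields of infinite degree are also known. Brumer \cite{Brumer} showed that the class group of the maximal abelian extension of $\Q$ is a countable direct sum of copies of $\Q/\Z$. The class group of its maximal real subfield is trivial, by work of Gras \cite{Gras} and Kurihara \cite{Kurihara}. The rings of integers of these two fields are not Noetherian.

In this paper, we solve the inverse problem, at all primes simultaneously, for rings of integers that are Dedekind domains, with no restriction on the degree of the field.

\subsection{The main results}

For an algebraic extension $F/\Q$, let $\cO_F$ be the ring of all algebraic integers in $F$. Its Picard group $\Cl(F)$ is the direct limit of the class groups of the number fields contained in $F$. Hence $\Cl(F)$ is a countable torsion abelian group.

\begin{theorem}\label{main intro}
Let $A$ be a countable torsion abelian group and let $k$ be a number field. There is an algebraic extension $F/k$ with the following properties.
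\begin{enumerate}
\item The ring $\cO_F$ is a Dedekind domain.
\item The group $\Cl(F)$ is isomorphic to $A$.
\item Every ideal class contains infinitely many prime ideals.
\end{enumerate}
\end{theorem}

This is a special case of Theorem \ref{main thm}, in which the set of classes containing prime ideals is prescribed. Recall that a domain is \emph{half-factorial} if every nonzero nonunit is a product of irreducible elements, and the number of factors does not depend on the factorization. By a theorem of Carlitz \cite{Carlitz}, the ring of integers of a number field is half-factorial if and only if its class number is at most $2$. In infinite degree there is no such bound.

\begin{corollary}\label{hfd}
Every countable direct sum of finite cyclic groups is the class group of a half-factorial Dedekind domain of the form $\cO_F$.
\end{corollary}

We stress what is not proved. Our fields have infinite degree, and we have no upper bound for the class groups of their subfields of finite degree. Thus we do not realize any new group as the class group of a number field, nor as its part at a given finite set of primes.

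\subsection{Outline of the argument}

The field $F$ is the union of a tower of number fields $K_n$. We make no attempt to compute $\Cl(K_n)$. Instead, we construct homomorphisms $\theta_n:\Cl(K_n)\to A$ that are compatible with extension of ideals, and we make the kernel of $\theta_n$ capitulate in $K_{n+1}$. Every prime is made inert from some stage onwards, so that $\cO_F$ is Noetherian.

The difficulty is that a class of order $p$ can capitulate only in an extension of degree divisible by $p$. In such an extension, the classes we wish to keep may capitulate too, or become divisible by $p$. We exclude both possibilities by exhibiting $\theta_n$, viewed as an unramified character, as the corestriction of an unramified character of the next field. This is the content of Theorem \ref{step}.

Its proof has three parts. In Section \ref{s2}, we use Poitou--Tate duality to write a given unramified character of $K$ as the corestriction of the Kummer class of an element $e$ in a product of cyclotomic extensions of $K$. Put $b=1-e$. In Sections \ref{s3} and \ref{s4}, we construct a monic polynomial $f$, first locally and then globally, with a root $\alpha$ such that
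\begin{enumerate}
\item $\alpha$ generates the ideal that is to capitulate,
\item $f(b)$ has the same Kummer class as $e$,
\item the character of $K(\alpha)$ defined by $\alpha-b$ is unramified.
\end{enumerate}
We pass to the limit in Section \ref{s5}.

Several of the ingredients are classical. Forcing values of a defining polynomial to be perfect powers is a standard way of producing large class groups; see Azuhata--Ichimura \cite{AI} and Nakano \cite{Nakano}. Constructing algebraic integers by approximation in an affine space of polynomials is the method of Cantor--Roquette \cite{CR} and Moret-Bailly \cite{MB}. Lemma \ref{lift} is an argument of Grunwald--Wang type, and is close to Beckmann's realization of an abelian extension as a fibre of an abelian cover \cite{Beckmann}.

\section{\bf Unramified characters and Kummer classes}\label{s2}

Let $K$ be a number field containing $\sqrt{-1}$. In particular, all archimedean places of $K$ are complex, and they play no role below. By a prime of $K$ we mean a nonzero prime ideal $v$. We write $K_v$, $\cO_v$ and $k_v$ for the completion, its valuation ring and its residue field.

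Let $B$ be a finite abelian group. Class field theory identifies $\Hom(\Cl(K),B)$ with the group of everywhere unramified characters in $H^1(K,B)$. Under this identification, $\theta(v)$ is the value of $\theta$ on the Frobenius element at $v$. Corestriction of characters is dual to the inclusion of id\`ele class groups, and locally to the inclusion of multiplicative groups. This has two consequences.
\begin{enumerate}
\item[(C1)] Let $L/K$ be finite, and let $\iota_{L/K}:\Cl(K)\to\Cl(L)$ be the extension of ideals. For $\xi\in\Hom(\Cl(L),B)$, we have $\cor_{L/K}\xi=\xi\circ\iota_{L/K}$.
\item[(C2)] Let $M/K_v$ be finite and unramified. An unramified character of $M$ and its corestriction to $K_v$ take the same value on the respective Frobenius elements.
\end{enumerate}

\begin{definition}
A homomorphism $\theta$ from $\Cl(K)$ to an abelian group is \emph{admissible} if, for every prime $v$, the order of $\theta(v)$ is prime to the characteristic of $k_v$.
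\end{definition}

Assume that $B\neq 0$, set $m:=|B|$, and write $B=\bigoplus_{j=1}^r\Z/m_j\Z$, where $m_j>1$ is a power of a prime $p_j$. Set
\[
E_j:=K(\mu_{m_j}),\qquad G_j:=\Gal(E_j/K),\qquad R:=\prod_{j=1}^rE_j .
\]
Each $G_j$ is cyclic, because $\sqrt{-1}\in K$. The $K$-algebra $R$ has dimension $d\leq m$, and it is unramified at every $v\nmid m$. We write $R_v:=K_v\otimes_KR$ and denote its maximal order by $\cO_{R,v}$.

Fix a primitive $m_j$-th root of unity in $E_j$. For any field $M\supseteq K$, Kummer theory and Shapiro's lemma give an isomorphism
\begin{equation}\label{shapiro}
(M\otimes_KE_j)^\times/(M\otimes_KE_j)^{\times m_j}\xrightarrow{\ \sim\ }H^1\big(M,(\Z/m_j\Z)[G_j]\big).
\end{equation}
Composing with the augmentation, which induces corestriction, we obtain a homomorphism $\Psi_j:(M\otimes_KE_j)^\times\to H^1(M,\Z/m_j\Z)$. Together these define
\[
\Psi:(M\otimes_KR)^\times\longrightarrow H^1(M,B).
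\]
For $w=(w_j)$, put $w^{\bm}:=(w_j^{m_j})$. For invertible $x,y$, write $x\sim y$ if $x/y=w^{\bm}$ for some $w$. In that case $\Psi(x)=\Psi(y)$. The map $\Psi$ commutes with extension of the field $M$. If $M'/M$ is finite, the transitivity of corestriction gives
\begin{equation}\label{norm}
\cor_{M'/M}\Psi(x)=\Psi(N_{M'/M}\,x)\qquad\text{for }x\in(M'\otimes_KR)^\times .
\end{equation}

\begin{lemma}\label{tame}
Let $v\nmid p_j$, and let $M/K_v$ be finite.
\begin{enumerate}
\item[(i)] Let $x\in(M\otimes_KE_j)^\times$. If the normalized valuation of $x$ in each field factor is divisible by $m_j$, then $\Psi_j(x)$ is unramified.
\item[(ii)] Every unramified character in $H^1(M,\Z/m_j\Z)$ is the image of a unit under $\Psi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $(\Z/m_j\Z)[G_j]$ is unramified at $v$, and \eqref{shapiro} identifies the classes of units with the unramified classes. This gives (i). The augmentation is surjective on unramified classes, because the absolute Galois group of a finite field has cohomological dimension $1$. This gives (ii).
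\end{proof}

For the rest of this section and in the next one, we fix
\begin{itemize}
\item an admissible homomorphism $\theta=(\theta_j):\Cl(K)\to B$,
\item a finite set $S$ of primes that contains all primes dividing $m$, and such that $|k_v|>2m^3$ for all $v\in S$,
\item a prime $\fq\notin S$ with $\theta(\fq)=0$.
\end{itemize}
For $v\in S$, let $J_v$ be the set of indices $j$ with $v\nmid p_j$, and put $J_{\fq}:=\emptyset$. Then
\begin{equation}\label{far trivial}
\theta_j(v)=0\qquad\text{whenever }v\in S\cup\{\fq\}\text{ and }j\notin J_v .
\end{equation}

\begin{lemma}\label{lift}
There is an element $e=(e_j)\in R^\times$ with $\Psi(e)=\theta$ and the following property. For $v\in S\cup\{\fq\}$, the image of $e_j$ in $K_v\otimes_KE_j$ is an $m_j$-th power if $j\notin J_v$, and is a unit times an $m_j$-th power if $j\in J_v$.
\end{lemma}

\begin{proof}
Fix $j$, and consider the augmentation sequence
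\[
0\to I\to(\Z/m_j\Z)[G_j]\to\Z/m_j\Z\to0 .
\]
The Galois action on $I^*:=\Hom(I,\mu_{m_j})$ factors through $G_j$. We claim that a class $z\in H^1(K,I^*)$ that is trivial at almost all primes is zero. Its restriction to $E_j$ is a homomorphism, which vanishes by the Chebotarev density theorem. Thus $z$ is inflated from $H^1(G_j,I^*)$. Since $G_j$ is cyclic, it is the decomposition group at infinitely many primes. Inflation is injective on $H^1$, so the claim follows.

By Poitou--Tate duality \cite[(8.6.7) and (9.2.2)]{NSW}, the claim has two consequences. First, $H^2(K,I)$ injects into $\prod_vH^2(K_v,I)$. Second, $H^1(K,I)$ surjects onto $\prod_{v\in S\cup\{\fq\}}H^1(K_v,I)$.

At every prime $v$, the localization of $\theta_j$ has a lift $x_v\in H^1(K_v,(\Z/m_j\Z)[G_j])$. Indeed, if $v\mid p_j$ or $v=\fq$, we take $x_v=0$, which is allowed by \eqref{far trivial}. Otherwise we take the class of a unit, by Lemma \ref{tame}(ii). By the first consequence, $\theta_j$ has a global lift. By the second, we can change this lift so that it agrees with $x_v$ for all $v\in S\cup\{\fq\}$. Let $e_j\in E_j^\times$ correspond to it under \eqref{shapiro}.
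\end{proof}

We now put $e$ in a convenient position. When a prime $v\in S$ is understood, we write $x'$ for the projection of $x$ to the factors with $j\in J_v$. We also set $\overline{R}{}'_v:=\prod_{j\in J_v}\cO_{E_j}/v\cO_{E_j}$. This is an \'etale $k_v$-algebra, possibly zero.

\begin{proposition}\label{position}
There is an element $e\in R^\times$ with $\Psi(e)=\theta$ and $R=K[e]$ that satisfies the following conditions.
\begin{enumerate}
\item[(a)] If $v\in S\cup\{\fq\}$ and $j\notin J_v$, then $e_j$ is an $m_j$-th power in $K_v\otimes_KE_j$, and $e_j^{-1}$ is divisible by $m^2v$ in the maximal order of this algebra.
\item[(b)] If $v\in S$, then $e'$ and $1-e'$ are units at $v$, and the reduction of $e'$ generates the $k_v$-algebra $\overline{R}{}'_v$.
\item[(c)] If $v\notin S\cup\{\fq\}$, then either $e\in v\cO_{R,v}$, or $e$ is a unit at $v$ and $\cO_{R,v}=\cO_v[e]$.
\end{enumerate}
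\end{proposition}

\begin{proof}
Start with the element $e$ of Lemma \ref{lift}. We may replace it by $ew^{\bm}$ for any $w\in R^\times$. Conditions (a) and (b) are open. By weak approximation, it is enough to achieve them separately at each $v\in S\cup\{\fq\}$ with some $w\in R_v^\times$.

For (a), take $w_j$ with sufficiently negative valuations. For (b), first make $e'$ a unit, and then let $u$ range over $\overline{R}{}'_v$. The product
\[
\operatorname{disc}(e'u^{\bm})\cdot N(u)\cdot N(1-e'u^{\bm})
\]
is a polynomial in the coordinates of $u$, of degree at most $md(d-1)+d+md\leq2m^3$. Here $\operatorname{disc}$ denotes the discriminant of the characteristic polynomial. After splitting the algebra over $\overline{k}_v$, one sees that this polynomial is not zero. Since $|k_v|>2m^3$, it has a nonzero value at some $u$, and any lift of $u$ gives (b).

At $\fq$ we can also require that $ew^{\bm}$ generates $R_{\fq}$, since this is a nonempty Zariski open condition on $w$. After approximation, we have (a), (b) and $R=K[e]$.

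The second alternative of (c) now holds outside a finite set $\Sigma_0$ of primes, disjoint from $S\cup\{\fq\}$. Choose $\epsilon\in\cO_K$ that is congruent to $1$ modulo each prime in $S\cup\{\fq\}$, and such that $\epsilon^me\in v\cO_{R,v}$ for all $v\in\Sigma_0$. Replace $e$ by $\epsilon^me$. This preserves the properties already obtained. At a prime outside $S\cup\{\fq\}\cup\Sigma_0$, the first alternative of (c) holds if the prime divides $\epsilon$, and the second holds otherwise.
\end{proof}

\section{\bf Construction of local polynomials}\label{s3}

We keep the notation of Section \ref{s2}. Fix $e$ as in Proposition \ref{position}, and set
\[
b:=1-e .
\]
By condition (a) at $\fq$, no component of $e$ equals $1$, so $b\in R^\times$. Among the primes outside $S\cup\{\fq\}$, let $\Sigma$ consist of those with $e\in v\cO_{R,v}$, and let $\Sigma'$ consist of those at which $b$ is not a unit. These two sets are finite and disjoint. Set
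\[
V:=S\cup\{\fq\}\cup\Sigma\cup\Sigma' .
\]
For $v\notin V$, both $e$ and $b$ are units, and $\cO_{R,v}=\cO_v[b]$ is \'etale over $\cO_v$.

\begin{definition}
A \emph{splitting pattern} for $\theta$ at a prime $v$ is a tuple $(a_{v,1},\dots,a_{v,s})$ of elements of $B$, with $s\geq1$, whose sum is $\theta(v)$ and whose entries have order prime to the characteristic of $k_v$. The pattern with $s=1$ is called the \emph{inert pattern}.
\end{definition}

The inert pattern exists at every prime, since $\theta$ is admissible. Fix a splitting pattern at each $v\in S$. We shall use the following form of Dirichlet's theorem for polynomials.

\begin{theorem}[Kornblum, Artin]\label{dirichlet}
Let $\kappa$ be a finite field, and let $Q\in\kappa[T]$ be nonzero. For all sufficiently large $n$, every invertible residue class modulo $Q$ contains a monic irreducible polynomial of degree $n$.
\end{theorem}

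\begin{proof}
See \cite[Theorem 4.8]{Rosen}.
\end{proof}

Let $h$ be the class number of $K$. For a positive multiple $n$ of $2mh$, choose a generator of $\fq^{n/m}$ and let $\gamma$ be its $m$-th power. Thus
\[
\gamma\cO_K=\fq^n\qquad\text{and}\qquad\gamma\in K^{\times m}.
\]

\begin{proposition}\label{local}
Let $n$ be a sufficiently large multiple of $2mh$. For each $v\in V$, there is a monic separable polynomial $f_v\in\cO_v[T]$ of degree $n$ with the following properties.
\begin{enumerate}
\item[(i)] We have $f_v(0)=\gamma$, $f_v(b)\in R_v^\times$ and $f_v(b)\sim e$.
\item[(ii)] For each root $\alpha$ of $f_v$, the character $\Psi(\alpha-b)\in H^1(K_v(\alpha),B)$ is unramified.
\item[(iii)] If $v=\fq$, then every root of $f_v$ has the valuation of a uniformizer of $K_v$.
\item[(iv)] If $v\in S$, then $f_v=g_1\cdots g_s$, where the $g_t$ are monic with distinct irreducible reductions. For a root $\alpha$ of $g_t$, the character $\Psi(\alpha-b)$ takes the value $a_{v,t}$ on Frobenius.
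\end{enumerate}
\end{proposition}

\begin{proof}
We apply Theorem \ref{dirichlet} to finitely many moduli, none of which depends on $n$. Hence one lower bound for $n$ suffices. Note that if $g$ is monic and irreducible of even degree, with a root $\alpha$, then
\begin{equation}\label{value}
N_{K_v(\alpha)/K_v}(\alpha-b)=g(b).
\end{equation}

We begin with an observation. Let $v\in S\cup\{\fq\}$, let $j\notin J_v$, and let $\alpha$ be integral over $\cO_v$. Then
\[
\alpha-b_j=e_j\big(1+(\alpha-1)e_j^{-1}\big).
\]
By Proposition \ref{position}(a) and Hensel's lemma, both factors are $m_j$-th powers of invertible elements of $K_v(\alpha)\otimes_KE_j$. So for these $j$, every monic $f_v\in\cO_v[T]$ of even degree satisfies
\begin{equation}\label{far}
\Psi_j(\alpha-b_j)=0\text{ for all roots }\alpha,\qquad\text{and}\qquad f_v(b_j)/e_j\in(K_v\otimes_KE_j)^{\times m_j}.
\end{equation}

\smallskip
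\emph{The case $v=\fq$.} Take $f_v=T^n+\gamma$. Property (iii) is clear. Properties (i) and (ii) follow from \eqref{far}, because $J_{\fq}$ is empty.

\smallskip
\emph{The case $v\in S$.} For $j\notin J_v$, the $j$-th component of each $a_{v,t}$ is zero. By \eqref{far}, we need only consider the components with $j\in J_v$.

By Lemma \ref{tame}(ii), there are units $x_2,\dots,x_s$ of $\prod_{j\in J_v}K_v\otimes_KE_j$ such that $\Psi(x_t)$ takes the value $a_{v,t}$ on Frobenius. Put $x_1:=e'/(x_2\cdots x_s)$. Since $\Psi(e)=\theta$ and the pattern has sum $\theta(v)$, the same holds for $t=1$.

Let $Q\in k_v[T]$ be the characteristic polynomial of the reduction of $b'$. By Proposition \ref{position}(b), evaluation at $b'$ identifies $k_v[T]/(Q)$ with $\overline{R}{}'_v$, and $Q(0)\neq0$. Write $n=n_1+\dots+n_s$ with distinct large even integers $n_t$. Apply Theorem \ref{dirichlet} to the modulus $TQ$, and lift to $\cO_v$. We obtain monic polynomials $g_t$ of degree $n_t$, with irreducible reductions, such that
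\[
g_t(b')\equiv x_t\pmod v,\qquad g_1(0)=\gamma,\qquad g_t(0)=1\ \text{ for }t>1 .
\]
Put $f_v:=g_1\cdots g_s$. Then $f_v(b')\equiv e'\pmod v$, and Hensel's lemma gives (i). If $\alpha$ is a root of $g_t$, then $\alpha-b'$ is a unit by \eqref{value}. This gives (ii), by Lemma \ref{tame}(i). Finally, (iv) follows from (C2), \eqref{norm} and \eqref{value}.

\smallskip
\emph{The case $v\in\Sigma$.} Here $b\equiv1\pmod v$. Choose a monic $g$ of degree $n-1$ with irreducible reduction, such that $g(0)=-\gamma$ and $g(1)\equiv-1\pmod v$. Put $f_v:=(T-1)g$. Then
\[
f_v(b)=-e\,g(b)\qquad\text{and}\qquad-g(b)\equiv1\pmod v .
\]
Since $v\nmid m$, this gives (i). For the root $\alpha=1$, the character $\Psi(\alpha-b)=\Psi(e)$ is the localization of $\theta$, which is unramified. For every other root, $\alpha-b$ is a unit. This gives (ii).

\smallskip
\emph{The case $v\in\Sigma'$.} Here $e$ is a unit, and $\cO_{R,v}=\cO_v[b]$ is \'etale. The characteristic polynomial of $b$ modulo $v$ is therefore separable, and it has the form $TQ$ with $Q(0)\neq0$ and $Q(1)\neq0$. Choose $f_v$ with irreducible reduction, such that $f_v(0)=\gamma$ and $f_v\equiv1-T$ modulo $v$ and $Q$. Then $f_v(b)$ is a unit, which gives (ii). The reduction of $f_v(b)/e$ in $k_v[T]/(T)\times k_v[T]/(Q)$ is $(\gamma,1)$. This is an $m$-th power, and Hensel's lemma gives (i).
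\end{proof}

\section{\bf Capitulation preserving a quotient of the class group}\label{s4}

We now glue the local polynomials. The hypotheses on $S$ made in Section \ref{s2} are not assumed in the following statement.

\begin{theorem}\label{step}
Let $K$ be a number field containing $\sqrt{-1}$, let $B$ be a finite abelian group, and let $\theta:\Cl(K)\to B$ be admissible. Let $c\in\ker\theta$. Let $S$ be a finite set of primes of $K$, with a splitting pattern $(a_{v,1},\dots,a_{v,s_v})$ at each $v\in S$. Then there are a finite extension $L\supsetneq K$ and an admissible homomorphism $\theta':\Cl(L)\to B$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\theta'\circ\iota_{L/K}=\theta$.
\item[(ii)] We have $\iota_{L/K}(c)=0$.
\item[(iii)] For $v\in S$, the ideal $v\cO_L$ is a product of distinct primes $\fP_1,\dots,\fP_{s_v}$ with $\theta'(\fP_t)=a_{v,t}$.
\end{enumerate}
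\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} If $B=0$, we apply the theorem with $\Z/2\Z$ in place of $B$ and then project. So assume that $m=|B|>1$. Using inert patterns, enlarge $S$ so that it contains all primes dividing $m$, and at least one prime whose pattern is inert.

Let $N\equiv1\pmod m$ be large. By the Chinese remainder theorem, there is a monic polynomial of degree $N$ over $\cO_K$ that is irreducible modulo every $v\in S$. It defines an extension $K'/K$ in which these primes are inert. The homomorphism $\theta\circ N_{K'/K}$ is admissible, and its composite with $\iota_{K'/K}$ is $N\theta=\theta$. It therefore suffices to prove the theorem over $K'$. Hence we may assume that $|k_v|>2m^3$ for all $v\in S$.

Choose a prime $\fq\notin S$ in the class $c$. We are now in the setting of Sections \ref{s2} and \ref{s3}. Fix $e$, $b$, $V$, $n>2d$, $\gamma$ and the polynomials $f_v$ as constructed there.

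\smallskip
\emph{Step 2: the global polynomial.} Let $\Phi\in K[T]$ be the characteristic polynomial of $b$. Since $b$ is invertible and generates $R$, evaluation at $0$ and $b$ gives an isomorphism
\begin{equation}\label{interp}
K[T]/(T\Phi)\xrightarrow{\ \sim\ }K\times R .
\end{equation}
For $v\notin V$, it induces an isomorphism $\cO_v[T]/(T\Phi)\simeq\cO_v\times\cO_{R,v}$.

For $v\in V$, write $f_v(b)=ew_v^{\bm}$ with $w_v\in R_v^\times$. By strong approximation, choose $w\in R^\times$ that is integral outside $V$ and close to $w_v$ for each $v\in V$. Put $y:=ew^{\bm}$. Let $W$ be the finite set of primes outside $V$ at which $y$ is not a unit.

By \eqref{interp}, there is a unique $\rho\in K[T]$ of degree at most $d$ with $\rho(0)=\gamma$ and $\rho(b)=y$. It is integral outside $V$. For $v\in V$, division with remainder gives
\[
f_v=\rho_v+T\Phi u_v,\qquad\deg\rho_v\leq d,
\]
where $u_v\in K_v[T]$ is monic of degree $n-d-1$. Since $y$ is close to $f_v(b)$, the polynomial $\rho$ is as close to $\rho_v$ as we wish.

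Write $\partial$ for differentiation with respect to $T$. For $v\in W$, the element $b\cdot\partial\Phi(b)$ is a unit at $v$. Since $n-d-1\geq d$, the values at $b$ of the monic polynomials of degree $n-d-1$ in $\cO_v[T]$ exhaust $\cO_{R,v}$. We may therefore choose such a polynomial $u_v$ with
\[
\partial\rho(b)+b\cdot\partial\Phi(b)\cdot u_v(b)=1 .
\]

By strong approximation again, choose a monic $u\in K[T]$ of degree $n-d-1$ that is integral outside $V$ and close to $u_v$ for each $v\in V\cup W$. Set
\[
f:=\rho+T\Phi u .
\]
This polynomial is monic of degree $n$ and has the following properties.
\begin{itemize}
\item It lies in $\cO_K[T]$, and is as close as we wish to $f_v$ for each $v\in V$.
\item It satisfies $f(0)=\gamma$ and $f(b)=y$.
\item The element $\partial f(b)$ is a unit at each $v\in W$.
\end{itemize}
It is irreducible modulo a prime with inert pattern, hence irreducible over $K$. Let $\alpha$ be a root, and set
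\[
L:=K(\alpha),\qquad\theta':=\Psi(\alpha-b)\in H^1(L,B).
\]

\smallskip
\emph{Step 3: the character $\theta'$ is unramified.} First let $v\in V$. Since $f_v$ is separable and $f$ is close to it, Krasner's lemma gives an isomorphism $K_v\otimes_KL\simeq K_v[T]/(f_v)$ that takes $\alpha$ to an element close to the class of $T$. The classes for the relation $\sim$ are open. So the localizations of $\theta'$ above $v$ are the characters in Proposition \ref{local}(ii), and they are unramified.

Now let $v\notin V$, so that $v\nmid m$. Extend the valuation $\ord_v$ to $\overline{K}_v$, keeping $\ord_v(K_v^\times)=\Z$. Let $\alpha_1,\dots,\alpha_n\in\overline{K}_v$ be the roots of $f$. Fix $j$ and a $K$-embedding $\sigma:E_j\to\overline{K}_v$. The numbers $\ord_v(\alpha_i-\sigma b_j)$ are nonnegative. Since $e$ is a unit at $v$ and $E_j/K$ is unramified at $v$, their sum is
\[
\ord_v(\sigma y_j)=m_j\ord_v(\sigma w_j)\in m_j\Z .
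\]
At most one of them is positive. Indeed, if two were positive, then $v$ would lie in $W$ and $\partial f(\sigma b_j)$ would not be a unit. Therefore each of them lies in $m_j\Z$. By Lemma \ref{tame}(i), the character $\theta'$ is unramified above $v$.

We may thus regard $\theta'$ as a homomorphism $\Cl(L)\to B$.

\smallskip
\emph{Step 4: conclusion.} Since $n$ is even, (C1) and \eqref{norm} give
\[
\theta'\circ\iota_{L/K}=\cor_{L/K}\Psi(\alpha-b)=\Psi(f(b))=\Psi(e)=\theta .
\]
This is (i).

The element $\alpha$ is an algebraic integer of relative norm $\gamma$, so it is a unit away from $\fq$. By Proposition \ref{local}(iii), it has the same valuation as $\fq\cO_L$ at each prime above $\fq$. Hence $\fq\cO_L=\alpha\cO_L$, which is (ii).

Property (iii) follows from Proposition \ref{local}(iv) and the first paragraph of Step 3.

It remains to check that $\theta'$ is admissible. At primes dividing $m$ this follows from (iii), and at all other primes it is automatic.
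\end{proof}

\section{\bf Passage to the limit}\label{s5}

\begin{lemma}\label{limit}
Let $K_0\subseteq K_1\subseteq\cdots$ be number fields with union $F$. Suppose that for every rational prime $p$, there is an index $n(p)$ such that all primes of $K_{n(p)}$ above $p$ are inert in $K_n$ for every $n\geq n(p)$. Then $\cO_F$ is a Dedekind domain, its primes above $p$ are the ideals $v\cO_F$ with $v$ a prime of $K_{n(p)}$ above $p$, and
\[
\Cl(F)=\varinjlim\Cl(K_n).
\]
\end{lemma}

\begin{proof}
Let $\fP$ be a prime of $\cO_F$ above $p$, and put $v:=\fP\cap K_{n(p)}$. For $n\geq n(p)$, we have $\fP\cap K_n=v\cO_{K_n}$. Therefore $\fP=v\cO_F$. Conversely, every $v$ above $p$ lies below some $\fP$.

Thus every prime ideal of $\cO_F$ is finitely generated, and $\cO_F$ is Noetherian by Cohen's theorem. It is integrally closed of dimension $1$, so it is a Dedekind domain. Every ideal is extended from some $K_n$, and an ideal of $K_n$ that is principal in $F$ is principal in some later layer. This gives the last assertion.
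\end{proof}

We can now prove the main result in its general form.

\begin{theorem}\label{main thm}
Let $A$ be a countable torsion abelian group, and let $k$ be a number field. Let $\cP\subseteq A$ satisfy the following conditions.
\begin{itemize}
\item The set $\cP$ contains $0$.
\item For every prime $p$, the elements of $\cP$ of order prime to $p$ generate the subgroup of all elements of $A$ of order prime to $p$.
\end{itemize}
Then there are an infinite algebraic extension $F/k$ and an isomorphism $\Theta:\Cl(F)\to A$ with the following properties.
\begin{enumerate}
\item[(a)] The ring $\cO_F$ is a Dedekind domain.
\item[(b)] Every prime $\fP$ of $\cO_F$ satisfies $\Theta(\fP)\in\cP$.
\item[(c)] Every element of $\cP$ equals $\Theta(\fP)$ for infinitely many primes $\fP$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\cP$ generates $A$, since the order of any element of $A$ is prime to some $p$. Choose a sequence $a_0,a_1,\dots$ in $\cP$ in which every element of $\cP$ occurs infinitely often.

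We construct number fields $K_n$, admissible homomorphisms $\theta_n:\Cl(K_n)\to A$ and finite sets $\Pi_n$ of rational primes, such that
\begin{equation}\label{induction}
\theta_n(v)\in\cP\qquad\text{for every prime }v\text{ of }K_n\text{ above }\Pi_n .
\end{equation}
We start with $K_0=k(\sqrt{-1})$, $\theta_0=0$ and $\Pi_0=\emptyset$.

Suppose that stage $n$ is complete. Form $\Pi_{n+1}$ by adjoining to $\Pi_n$ the least prime outside it, and a prime $\ell_n\notin\Pi_n$ that does not divide the order of $a_n$. Let $S$ be the set of primes of $K_n$ above $\Pi_{n+1}$. We assign splitting patterns as follows.
\begin{itemize}
\item At primes above $\Pi_n$, take the inert pattern.
\item At any other $v\in S$, of residue characteristic $p$, write $\theta_n(v)$ as a nonempty sum of elements of $\cP$ of order prime to $p$. This is possible because $\theta_n$ is admissible, $A$ is torsion and $0\in\cP$.
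\item At one prime above $\ell_n$, lengthen the pattern by as many copies of $a_n$ as the order of $a_n$. This does not change its sum.
\end{itemize}
Let $B$ be the finite subgroup of $A$ generated by the image of $\theta_n$ and the entries of these patterns.

List the elements of $\ker\theta_n$. Apply Theorem \ref{step} to the first of them, with the patterns above. Then apply it in turn to the images of the remaining ones, each time with inert patterns at all primes above $\Pi_{n+1}$. We obtain $K_{n+1}\supsetneq K_n$ and an admissible $\theta_{n+1}$ satisfying \eqref{induction}, with the following properties.
\begin{enumerate}
\item We have $\theta_{n+1}\circ\iota_{K_{n+1}/K_n}=\theta_n$.
\item The group $\ker\theta_n$ capitulates in $K_{n+1}$.
\item The primes of $K_n$ above $\Pi_n$ are inert in $K_{n+1}$.
\item Some prime of $K_{n+1}$ above $\ell_n$ is mapped to $a_n$ by $\theta_{n+1}$.
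\end{enumerate}

Put $F:=\bigcup_nK_n$. The sets $\Pi_n$ exhaust the rational primes. By (3), Lemma \ref{limit} applies, which proves (a). By (1), the maps $\theta_n$ define a homomorphism $\Theta:\Cl(F)\to A$, and by (2) it is injective. Assertion (b) follows from \eqref{induction} and the description of the primes in Lemma \ref{limit}. The primes in (4) remain prime in $F$, and the $\ell_n$ are distinct, which proves (c). Since $\cP$ generates $A$, assertion (c) shows that $\Theta$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main intro}]
Take $\cP=A$ in Theorem \ref{main thm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hfd}]
We use the standard choice of classes from the theory of half-factorial domains; compare Zaks \cite{Zaks}. Write $A=\bigoplus_i\langle z_i\rangle$, where the order $o_i>1$ of $z_i$ is a prime power. Apply Theorem \ref{main thm} to the set $\cP$ consisting of $0$ and the $z_i$.

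A product of primes of $\cO_F$ is principal if and only if, for every $i$, the number of its factors in the class $z_i$ is divisible by $o_i$. Hence an irreducible element generates either a principal prime, or a product of exactly $o_i$ primes in a single class $z_i$. Let $o(\fP)$ denote the order of the class of $\fP$. It follows that every factorization of a nonzero $x\in\cO_F$ into irreducibles has exactly
\[
\sum_{\fP}\frac{\ord_{\fP}(x)}{o(\fP)}
\]
factors.
\end{proof}

\subsection*{An example}
Let $A=\Z/6\Z$. With $\cP=\{0,2,3\}$, Theorem \ref{main thm} gives a half-factorial ring of integers of class number $6$. With $\cP=A$, it gives a ring of integers with the same class group that is not half-factorial. Indeed, let $\fP$ and $\mathfrak{Q}$ be primes in the classes $1$ and $-1$. The ideals $\fP\mathfrak{Q}$, $\fP^6$ and $\mathfrak{Q}^6$ are generated by irreducible elements. The identity $(\fP\mathfrak{Q})^6=\fP^6\mathfrak{Q}^6$ then gives an element with factorizations of lengths $6$ and $2$.

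\end{document}
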